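\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathop{\bf E\/}}
\renewcommand{\Pr}{\mathop{\bf Pr\/}}
\newcommand{\trace}{\mathop{\rm trace}}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the optimal query lower bound for trace estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Suppose that an $n\times n$ matrix $A$ is available only through queries $x\mapsto x^TAx$. Wimmer, Wu and Zhang determined how many queries it takes to estimate its trace. We give short, self-contained proofs of their theorems.
\begin{enumerate}
\item Averaging over $k$ random orthonormal queries has the least worst-case variance among linear nonadaptive unbiased estimators.
\item Every estimator, however adaptive or nonlinear, needs
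\begin{enumerate}
\item $\Omega(\min\{n,1/\eps\})$ queries to reach variance $\eps$, and
\item $\Omega(\min\{n,\eps^{-2}\log\frac1\delta\})$ queries to reach relative error $\eps$ with probability $1-\delta$, even on positive semidefinite matrices of rank one.
\end{enumerate}
\end{enumerate}
The last bound is the main result. Its proof uses rotation invariance and one application of the Cauchy--Schwarz inequality. It needs no concentration inequality and no Gaussian approximation, and it gives the right answer in every dimension.
\end{abstract}

\section{Introduction}

Let $A$ be an unknown real $n\times n$ matrix, and let an oracle return $f_A(x)=x^TAx$ for any $x\in\R^n$ of our choice. We want to estimate $\trace(A)$ with few calls to the oracle. The classical method, due to Girard~\cite{Gir89} and Hutchinson~\cite{Hut89}, averages $f_A$ over $k$ independent random vectors. With Gaussian vectors its variance is at most $2\|A\|_F^2/k$. Avron and Toledo~\cite{AT11} showed that for positive semidefinite $A$ it has relative error at most $\eps$ with probability $1-\delta$ once $k=O(\eps^{-2}\log\frac2\delta)$. They conjectured that their analysis is tight.

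Wimmer, Wu and Zhang~\cite{WWZ14} proved much more: no estimator improves on either rate. Their proof of the $\Omega(\eps^{-2}\log\frac1\delta)$ bound reduces the problem to distinguishing two multiples of a random rank-one projection. It then shows that the queries can be taken orthogonal, and replaces the coordinates of a random unit vector by Gaussians using a theorem of Khokhlov. Finally it bounds the total variation distance between two Gaussians using $\chi^2$ tail estimates. The replacement costs an error $O(k/n)$, which must be small compared with $\delta$.

Later work on neighbouring problems starts from Gaussian inputs. Closest to this paper, Ganguly and Woodruff~\cite{GW18} prove an $\Omega(\eps^{-2}\log\frac1\delta)$ bound for nonadaptive linear sketches of norms. They take two Gaussian vectors of different variances, show that each norm concentrates, and bound the distance between the two sketch distributions. Liu and Qu~\cite{LQ26} follow a similar plan for adaptive certification of low-rank approximations, letting the dimension tend to infinity. Meyer, Swartworth and Woodruff~\cite{MSW25} use Gaussian rank-one matrices against Kronecker-structured queries. For the stronger oracle $x\mapsto Ax$, lower bounds come from the unqueried block of a Wigner matrix~\cite{JPWZ21,WZZ22}. Those bounds cannot give the rate $\eps^{-2}$ for relative error, since $O(1/\eps)$ such queries suffice for positive semidefinite matrices~\cite{MMMW21}.

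The shortest route to the main theorem that we can assemble from this literature has three steps: remove adaptivity, prove that the trace concentrates, and bound a statistical distance. In our proof the second step disappears and the third is a single Cauchy--Schwarz inequality. In summary:
\begin{enumerate}
\item We prove the $\Omega(\eps^{-2}\log\frac1\delta)$ bound with an explicit constant, assuming only that $n\ge 2k$.
\item We prove the other two theorems of~\cite{WWZ14} by a few lines of linear algebra each.
\end{enumerate}

\subsection{Problem Definitions}

We use the model of~\cite{WWZ14}. Throughout, $k\ge1$ and all maps are measurable.

\begin{definition}[trace estimator]
A $k$-query estimator $h$ draws a random seed, makes at most $k$ queries to $f_A$, and outputs a real number $h(A)$. Each query, and the output, may depend arbitrarily on the seed and on the earlier answers.
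\end{definition}

\begin{definition}[linear nonadaptive unbiased estimator]
An estimator is linear and nonadaptive if $h(A)=\sum_{i=1}^k w_if_A(x_i)$, where the vectors $x_i$ and the real weights $w_i$ depend only on the seed. It is unbiased if $\E h(A)=\trace(A)$ for all $A$.
\end{definition}

\begin{definition}[variance]
Put $\Var(A,h)=\E(h(A)-\trace(A))^2$. The variance $\Var(h)$ is the supremum of $\Var(A,h)$ over all $A$ with $\|A\|_F=1$.
\end{definition}

\begin{definition}[$(\eps,\delta)$-estimator]
Write $b\approx T$ if $|b-T|\le\eps T$. We call $h$ an $(\eps,\delta)$-estimator for a class of matrices if $\Pr[h(A)\approx\trace(A)]\ge1-\delta$ for each $A$ in the class.
\end{definition}

\subsection{Main Results}

The following are Theorems 1--3 of~\cite{WWZ14}, with the constants and the role of $n$ made explicit.

\begin{theorem}\label{thm:linear}
Let $n\ge2$ and $k\le n$. Every linear nonadaptive unbiased $k$-query estimator satisfies
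\[
\Var(h)\ \ge\ \frac{2n(n-k)}{k(n-1)(n+2)} .
\]
Equality holds for $h^*(A)=\frac nk\sum_{i=1}^k f_A(x_i)$, where $x_1,\dots,x_k$ are $k$ rows of a Haar-random orthogonal matrix.
\end{theorem}

\begin{theorem}\label{thm:variance}
Every $k$-query estimator with variance at most $\eps$ has $k\ge\frac12\min\{n,\frac1\eps-1\}$.
\end{theorem}

\begin{theorem}[main theorem]\label{thm:main}
Let $0<\eps,\delta<1$, and let $h$ be a $k$-query $(\eps,\delta)$-estimator for the $n\times n$ positive semidefinite matrices of rank one.
\begin{enumerate}
\item[(a)] If $\delta\le\frac1{10}$, then
$\displaystyle k\ge\min\Bigl\{\frac n2,\ \frac{(1-\eps)^2}{40\,\eps^2}\ln\frac1\delta\Bigr\}$.
\item[(b)] If $\eps,\delta\le1-\eta$ with $\eta>0$, then $k\ge c\min\{n,\eps^{-2}\ln\frac1\delta\}$, where $c>0$ depends only on $\eta$.
\end{enumerate}
\end{theorem}

Part (a) is the asymptotic bound of~\cite{WWZ14}, and it implies the conjecture of Avron and Toledo. Part (b) adds large failure probabilities, including $\delta\ge\frac12$. Querying the standard basis gives the trace exactly. Together with~\cite{AT11}, this shows that the query complexity for positive semidefinite matrices is $\Theta(\min\{n,\eps^{-2}\log\frac1\delta\})$ whenever $\eps$ and $\delta$ are bounded away from $1$.

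\subsection{Proof Techniques Overview}

For Theorem~\ref{thm:main} we take $A=gg^T$ with $g$ Gaussian. In a basis built from its own queries, the estimator sees $k$ coordinates $y$ of $g$ and misses the rest, $z$. It must guess $\|y\|^2+\|z\|^2$. Keep $y$ fixed and stretch $z$ by a factor $1+\Theta(\eps)$. If $\|y\|<\|z\|$, a correct guess becomes a wrong one. When $n\ge2k$, the inequality $\|y\|<\|z\|$ holds at least half the time, by symmetry. The stretched vector is no longer isotropic, but changing the variance of $y$ to match repairs this, at a cost $e^{O(k\eps^2)}$. Hence $\delta\ge\Omega(e^{-O(k\eps^2)})$.

The new step is to compare two inputs with the same seen part and proportional unseen parts. We never need to know where the trace concentrates. The other ingredients are borrowed. Using rank-one inputs and revealing $\ip gx$ in place of its square are ideas of~\cite{WWZ14}, and two Gaussian scales appear in~\cite{GW18}. Lemma~\ref{lem:cs} is the classical $\chi^2$ change of measure (see~\cite[Ch.~2]{Tsy09}). Lemma~\ref{lem:basis} is a standard fact about adaptivity, with versions in~\cite{WWZ14,SWYZ19,LQ26}.

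For Theorem~\ref{thm:variance} we adapt the unqueried-block idea of~\cite{JPWZ21,WZZ22} to matrices of Frobenius norm exactly $1$. These hard instances are symmetric and in general indefinite, whereas those of~\cite{WWZ14} are semidefinite of rank two. The theorem, there as here, concerns all matrices.

For Theorem~\ref{thm:linear} we view the estimator as one random matrix of rank at most $k$. This replaces the pairwise comparison of queries in~\cite{WWZ14} and handles weights of either sign. For the optimality of the sphere when $k=1$, see also the exposition~\cite{Epp23}, which draws on an argument of Kueng.

\subsection{Organization}

Sections~\ref{sec:pre} and~\ref{sec:basis} contain one lemma each. Sections~\ref{sec:linear}, \ref{sec:variance} and~\ref{sec:main} prove Theorems~\ref{thm:linear}, \ref{thm:variance} and~\ref{thm:main}, and are independent of one another. A reader who wants only the main theorem can skip Sections~\ref{sec:linear} and~\ref{sec:variance}.

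\section{Preliminaries}\label{sec:pre}

Matrices carry the inner product $\ip AB=\trace(A^TB)$, so that $f_A(x)=\ip A{xx^T}$ and $\trace(A)=\ip AI$. A standard Gaussian vector has independent $N(0,1)$ coordinates.

\begin{lemma}\label{lem:cs}
Let $y\in\R^k$ be standard Gaussian, let $\phi:\R^k\to[0,1]$, and let $s\ge1$. Then
\[
\bigl(\E\phi(y)\bigr)^2\ \le\ e^{k(s-1)^2/2}\,\E\phi(\sqrt s\,y).
\]
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the densities of $y$ and $\sqrt s\,y$. Since $\phi^2\le\phi$, Cauchy--Schwarz gives $(\int\phi p)^2\le\int\phi q\cdot\int p^2/q$. Moreover,
\[
\int\frac{p^2}q=\Bigl(\frac s{2\pi}\Bigr)^{k/2}\!\int e^{-(2-1/s)\|t\|^2/2}\,dt
=\Bigl(1+\frac{(s-1)^2}{2s-1}\Bigr)^{k/2}\le e^{k(s-1)^2/2}.
\]
\qed
\end{proof}

\section{Coordinates of an adaptive estimator}\label{sec:basis}

Consider a deterministic algorithm that adaptively chooses $w_1,\dots,w_k\in\R^m$, where $k<m$, and learns the values $\ip v{w_i}$ for a hidden vector $v$. In both of our applications the allowed measurements span $\R^m$. We may therefore assume that exactly $k$ measurements are made and that they are linearly independent. Indeed, a dependent measurement has a known answer and can be traded for a new one, and a short run can be padded.

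Let $u_1,\dots,u_k$ be the Gram--Schmidt orthonormalization of $w_1,\dots,w_k$. Complete it to an orthonormal basis $u_1,\dots,u_m$ by any rule that depends only on the run, and put $a_i=\ip v{u_i}$. Since $w_i$ lies in the span of $u_1,\dots,u_i$, induction shows that $a_1,\dots,a_i$ determine the first $i$ answers and the vector $u_{i+1}$. In particular, \emph{the output is a function of $a_1,\dots,a_k$}, and this function does not depend on how $v$ is distributed.

Call a random vector \emph{spherical} if it is a constant multiple of a standard Gaussian vector or is uniform on a sphere centred at the origin.

\begin{lemma}\label{lem:basis}
Let $v\in\R^m$ be spherical. Let $u_1,\dots,u_m$ be an orthonormal basis in which each $u_i$ is a function of $a_1,\dots,a_{i-1}$, where $a_j=\ip v{u_j}$. Then $(a_1,\dots,a_m)$ has the same distribution as $v$.
\end{lemma}

\begin{proof}
The vector $u_1$ is not random, so after an orthogonal change of coordinates we may assume $u_1=e_1$ and $a_1=v_1$. This settles the case $m=1$. For $m>1$, condition on $v_1$. Then $(v_2,\dots,v_m)$ is spherical in $\R^{m-1}$, and $u_2,\dots,u_m$ is a basis of the same kind for it. Induction on $m$ finishes the proof. \qed
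\end{proof}

We apply this to a randomized estimator one seed at a time. The distribution of $(a_1,\dots,a_m)$ is the same for every seed, so this vector is independent of the seed.

\section{The best linear nonadaptive estimator}\label{sec:linear}

\begin{proof}[of Theorem~\ref{thm:linear}]
We have $h(A)=\ip MA$, where $M=\sum_iw_ix_ix_i^T$ is symmetric of rank at most $k$. Cauchy--Schwarz on its nonzero eigenvalues gives $\|M\|_F^2\ge\trace(M)^2/k$. Unbiasedness at $A=I$ gives $\E\trace(M)=n$. So the traceless part $M_0=M-\frac{\trace(M)}nI$ satisfies
\begin{equation}\label{eq:rank}
\E\|M_0\|_F^2=\E\Bigl[\|M\|_F^2-\frac{\trace(M)^2}n\Bigr]\ge\Bigl(\frac1k-\frac1n\Bigr)n^2=\frac{n(n-k)}k .
\end{equation}
Let $B_1,\dots,B_N$ be an orthonormal basis of the traceless symmetric matrices, where $N=(n-1)(n+2)/2$. The error of $h$ on $B_i$ is $\ip{M_0}{B_i}$. Hence
\begin{equation}\label{eq:avg}
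N\Var(h)\ \ge\ \sum_{i=1}^N\Var(B_i,h)=\E\|M_0\|_F^2 ,
\end{equation}
which proves the lower bound.

For $h^*$ we have $M=\frac nkP$, with $P$ a uniformly random orthogonal projection of rank $k$. Thus $\E M=I$, so $h^*$ is unbiased, and~\eqref{eq:rank} is an equality. Also $M_0=M-I$, so the error on $A$ is $\ip{M_0}A=\ip{M_0}B$, where $B$ is the orthogonal projection of $A$ onto the traceless symmetric matrices.

The quadratic form $B\mapsto\E\ip{M_0}B^2$ is invariant under orthogonal conjugation. On symmetric matrices it is therefore a permutation-invariant quadratic form in the eigenvalues, that is, $\alpha\|B\|_F^2+\beta\trace(B)^2$ for some constants $\alpha,\beta$. It follows that $\Var(A,h^*)=\alpha\|B\|_F^2\le\alpha\|A\|_F^2$, with equality for each $A=B_i$. So~\eqref{eq:avg} is an equality too. \qed
\end{proof}

\section{Variance $\eps$ needs $\Omega(1/\eps)$ queries}\label{sec:variance}

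\begin{proof}[of Theorem~\ref{thm:variance}]
Assume $n\ge2k$, as otherwise we are done. By padding inputs with zeros, we may assume $n=2k$. Draw $A$ uniformly from the unit sphere of the space of symmetric matrices, which has dimension $m=k(2k+1)$. Fix the seed, and apply Section~\ref{sec:basis} with $v=A$ and $w_i=x_ix_i^T$.

Let $J$ be the component of $I$ orthogonal to $w_1,\dots,w_k$. The vectors orthogonal to $x_1,\dots,x_k$ form a subspace of dimension at least $k$. Every $w_i$ vanishes on this subspace, so $J$ acts on it as the identity, and $\|J\|_F^2\ge k$. Choose $u_{k+1}=J/\|J\|_F$. Then
\[
h(A)-\trace(A)=b-\|J\|_F\,a_{k+1},\qquad\text{where } b=h(A)-\ip A{I-J}.
\]
Both $b$ and $J$ are functions of $a_1,\dots,a_k$. By Lemma~\ref{lem:basis}, $(a_1,\dots,a_m)$ is uniform on the unit sphere, so its distribution is unchanged when $a_{k+1}$ changes sign. Averaging over the two signs gives
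\[
\E(h(A)-\trace(A))^2=\E\bigl[b^2+\|J\|_F^2\,a_{k+1}^2\bigr]\ge\frac km=\frac1{2k+1}.
\]
This holds for every seed, so $\eps\ge\Var(h)\ge1/(2k+1)$. \qed
\end{proof}

\section{Relative error $\eps$ needs $\Omega(\eps^{-2}\log\frac1\delta)$ queries}\label{sec:main}

We prove Theorem~\ref{thm:main}, and may assume $n\ge2k$. If $A=gg^T$, then $f_A(x)=\ip gx^2$ and $\trace(A)=\|g\|^2$. So Section~\ref{sec:basis} applies with $v=g$. The output is a function of the seed and of $t=(a_1,\dots,a_k)$, which we write as $h(t)$. The trace is $a_1^2+\dots+a_n^2$.

Let $y\in\R^k$ and $z\in\R^{n-k}$ be standard Gaussian, independent of each other and of the seed. Draw $g$ from $N(0,\sigma I)$. By Lemma~\ref{lem:basis}, $(a_1,\dots,a_n)$ is distributed as $\sqrt\sigma\,(y,z)$. Averaging the guarantee of the estimator over $g$ therefore gives
\begin{equation}\label{eq:scale}
\Pr\bigl[\,h(\sqrt\sigma\,y)\approx\sigma\|y\|^2+\sigma\|z\|^2\,\bigr]\ge1-\delta\qquad\text{for every }\sigma>0 .
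\end{equation}
Put $s=1+\frac{4\eps}{1-\eps}$, so that $\frac{1+s}2=\frac{1+\eps}{1-\eps}$.

\begin{proof}[of part (a)]
For $t\in\R^k$, let $E(t)$ be the event that
\[
\|t\|<\|z\|\qquad\text{and}\qquad h(t)\approx\|t\|^2+\|z\|^2 ,
\]
and let $\phi(t)$ be its probability over $z$ and the seed.

The vector $z$ has at least $k$ coordinates, so $\Pr[\|y\|<\|z\|]\ge\frac12$ by symmetry. With~\eqref{eq:scale} at $\sigma=1$, this gives $\E\phi(y)\ge\frac12-\delta$.

On the event $E(t)$, stretching $z$ makes the estimate too small:
\begin{equation}\label{eq:stretch}
\|t\|^2+s\|z\|^2\ >\ \frac{1+s}2\bigl(\|t\|^2+\|z\|^2\bigr)\ \ge\ \frac{h(t)}{1-\eps}.
\end{equation}
For $t=\sqrt s\,y$ the left side is $s\|y\|^2+s\|z\|^2$. So $E(\sqrt s\,y)$ implies failure in~\eqref{eq:scale} at $\sigma=s$, and $\E\phi(\sqrt s\,y)\le\delta$.

Lemma~\ref{lem:cs} now yields
\[
\Bigl(\frac12-\delta\Bigr)^2\ \le\ \delta\,\exp\Bigl(\frac{8k\eps^2}{(1-\eps)^2}\Bigr).
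\]
For $\delta\le\frac1{10}$ the left side is at least $0.16\ge\delta^{4/5}$. Taking logarithms proves (a). \qed
\end{proof}

To allow a large failure probability, we repeat the argument with more scales.

\begin{proof}[of part (b)]
Let $L=\lceil3/\eta^2\rceil$ and assume $n\ge Lk$, as otherwise $k>n/L$. Then $z$ contains $L-1$ disjoint blocks of $k$ coordinates, so $\Pr[\|y\|\ge\|z\|]\le1/L\le\eta/3$ by symmetry.

For $0\le j<L$, define $E_j(t)$ and $\phi_j(t)$ as above with $s^{j/2}z$ in place of $z$. By~\eqref{eq:stretch}, the event $E_j(t)$ implies $h(t)\not\approx\|t\|^2+s^i\|z\|^2$ for all $i>j$. Hence $E_0(t),\dots,E_{L-1}(t)$ are disjoint, and at $t=s^{L/2}y$ each of them implies failure in~\eqref{eq:scale} at $\sigma=s^L$. So some $j$ has $\E\phi_j(s^{L/2}y)\le\delta/L$. On the other hand,~\eqref{eq:scale} at $\sigma=s^j$ gives $\E\phi_j(s^{j/2}y)\ge1-\delta-\eta/3\ge2\eta/3$.

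Apply Lemma~\ref{lem:cs} to the function $t\mapsto\phi_j(s^{j/2}t)$, with ratio $s^{L-j}\le s^L$:
\[
1\ \le\ L\,(2\eta/3)^2\ \le\ \delta\,e^{k(s^L-1)^2/2}.
\]
Finally, $s^L-1\le Ls^{L-1}(s-1)\le C\eps$ with $C=L(4/\eta)^L$. Therefore $k\ge2C^{-2}\eps^{-2}\ln\frac1\delta$. \qed
\end{proof}

\end{document}
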